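\documentclass[leqno,a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{enumitem}
\setlist[enumerate]{label=(\textit{\roman*}),font=\rm,itemsep=.25em}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\llrr}[1]{\llbracket #1 \rrbracket}
\newcommand{\hatotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\Dsg}{\mathrm D_{\mathrm{sg}}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\e}{\mathrm e}
\newcommand{\m}{\mathfrak m}
\newcommand{\uCM}{\underline{\mathrm{CM}}}
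\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Har}{Har}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Pol}{Pol}

\begin{document}

\title[Singularity categories of noncommutative deformations]{Singularity categories of noncommutative deformations via syzygies of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barmeier and Wang conjectured that purely noncommutative deformations of an isolated singularity do not change its singularity category. We prove this for isolated complete intersections of any dimension $d \geq 2$. Every associative deformation of such a singularity has a canonical commutative model with the same singularity category, and every Poisson bracket has a quantization whose model is the trivial deformation.

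We also characterize the normal Gorenstein threefolds for which commutative models always exist, and we show that the conjecture fails for Gorenstein quotient singularities in each dimension $d \geq 3$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The singularity category of Buchweitz \cite{buchweitz} and Orlov \cite{orlov} is the quotient $\Dsg (A)$ of the bounded derived category of a Noetherian algebra $A$ by the perfect complexes. It is defined whether or not $A$ is commutative, so one can ask what happens to a singularity when its coordinate ring $R$ is deformed as an associative algebra. In characteristic $0$, first-order deformations are parametrized by
\begin{equation}
\label{hodge}
\HH^2 (R) \simeq \Har^2 (R) \oplus \Hom_R (\Omega^2_R, R).
\end{equation}
The first summand consists of commutative deformations, and these typically change $\Dsg (R)$. The second summand consists of bivector fields, and it is usually infinite dimensional.

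In \cite[\S5.2]{barmeierwang} S.~Barmeier and Z.~Wang asked which deformations preserve the singularity category, and they conjectured that ``purely noncommutative'' deformations of isolated singularities always do. Their evidence was of two kinds. S.~Crawford \cite{crawford} had computed the singularity categories of the deformations of Kleinian singularities introduced by Crawley-Boevey and Holland \cite{cbh}, and had found sums of singularity categories of commutative Kleinian singularities (see \cite{booth} for a recent account). Moreover, for hypersurfaces the second summand of \eqref{hodge} maps to zero in singular Hochschild cohomology \cite{keller,wang}, which is the conjecture to first order.

In the present article we settle the conjecture. It holds for complete intersections and it is false in general. Throughout, $\Bbbk$ is an algebraically closed field of characteristic $0$. We call a commutative deformation $C$ of $R$ a {\it commutative model} of an associative deformation $A$ if a high syzygy of the diagonal bimodule $R$ deforms to an $A$--$C$-bimodule (Definition \ref{definition:model}). Our first main result is the following.

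\begin{theorem}[Theorems \ref{theorem:equivalence} and \ref{theorem:lci}]
\label{theorem:introduction1}
Let $\Spec R$ be a local complete intersection of dimension $d \geq 2$ with isolated singularities. Then every formal associative deformation $A$ of $R$ has a commutative model $C$, unique up to isomorphism. To first order, $A \mapsto C$ is the projection onto the first summand of \eqref{hodge}. If the base is $\Bbbk \llrr t$, there are $\Bbbk \llrr t$-linear triangle equivalences
\[
\Dsg (A) \simeq \Dsg (C) \qquad \text{and} \qquad \Dsg (A [t^{-1}]) \simeq \Dsg (C [t^{-1}]).
\]
\end{theorem}

The splitting \eqref{hodge} only defines ``purely noncommutative'' to first order. To all orders the natural candidates are the quantizations of Poisson brackets given by Kontsevich's formality morphism \cite{kontsevich}. Quantizations of complete intersections are known to exist (see \cite{fresse,pridham}, and \cite{etingofginzburg,hinichlemberg} for surfaces in $\mathbb A^3$), but a priori their higher-order terms could smooth the singularity. Our second main result says that they do not.

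\begin{theorem}[Theorem \ref{theorem:quantization}]
\label{theorem:introduction2}
Let $R = \mathbb C [x_1, \dotsc, x_{d+c}] / (f_1, \dotsc, f_c)$ have dimension $d \geq 2$ and isolated singularities. Then every Poisson bracket on $R$ has a deformation quantization $A$ whose commutative model is the trivial deformation. In particular,
\[
\Dsg (A) \simeq \Dsg (R \llrr t) \qquad \text{and} \qquad \Dsg (A [t^{-1}]) \simeq \Dsg (R \llrr t [t^{-1}]).
\]
For $d \geq 3$ one may take Kontsevich's quantization.
\end{theorem}

Theorem \ref{theorem:introduction1} also applies to actual deformations. The following corollary extends the qualitative part of Crawford's theorem to all dimensions and codimensions.

\begin{corollary}[Corollary \ref{corollary:actual}]
Let $A$ be a filtered algebra whose associated graded algebra is a weighted homogeneous isolated complete intersection $\Bbbk [x] / (f_1, \dotsc, f_c)$ of dimension $\geq 2$. Then
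\[
\Dsg (A) \simeq \Dsg \bigl( \Bbbk [x] / (f_1 + g_1, \dotsc, f_c + g_c) \bigr)
\]
for some polynomials $g_j$ with $\deg g_j < \deg f_j$.
\end{corollary}

The reason behind these results is geometric. On a normal Gorenstein variety of dimension $d$, a bivector field is locally a $(d{-}2)$-form on the smooth locus. The singularity category sees this form only modulo Kähler forms, and on an isolated complete intersection every such form is Kähler. For threefolds this gives an exact criterion.

\begin{theorem}[Theorem \ref{theorem:threefolds}]
Let $\Spec R$ be a normal Gorenstein threefold. Then every formal deformation of $R$ has a commutative model if and only if $\Omega^1_R \to (\Omega^1_R)^{**}$ is surjective. This holds for isolated singularities of embedding codimension $\leq 3$.
\end{theorem}

The method also treats Jacobian brackets on Gorenstein varieties of any dimension (Proposition \ref{proposition:jacobian}). Some hypothesis is needed, however.

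\begin{theorem}[Theorem \ref{theorem:twist} and Example \ref{example:veronese}]
\label{theorem:introduction4}
For each $d \geq 3$ the rigid singularity $\frac1d (1, \dotsc, 1)$ has a family of actual deformations $A_q$, $q \in \Bbbk^\times$, such that for $q \neq 1$ the category $\Dsg (A_q)$ is not Calabi--Yau of any dimension. It is therefore not the singularity category of any commutative Gorenstein isolated singularity.
\end{theorem}

Our positive results all assume that $R$ is Gorenstein. They do not cover the $q$-deformations of the $\frac1k (1,1)$ singularities for $k \geq 3$, for which invariance was announced in \cite[\S5.3]{barmeierwang}.

The use of syzygies of the diagonal comes from singular equivalences of Morita type with level \cite{wanglevel}. Comparing the two Hochschild actions on a bimodule is an idea of Keller \cite{kellerhigher}, used for stable categories in \cite{briggsrubio}. That stable equivalences preserve deformations of modules is known for self-injective algebras \cite{blehervelez}. Here the bimodule has infinite rank on both sides, and we construct it together with one of the two algebras.

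\subsection{Structure of the article}

In \S\ref{section:bimodule} we show that a commutative model has the same singularity category. In \S\ref{section:models} we construct commutative models by obstruction theory. In \S\ref{section:quantization} we prove Theorem \ref{theorem:introduction2}, and in \S\ref{section:counterexamples} we give the counterexamples.

\section{Deformations of the syzygy bimodule}
\label{section:bimodule}

In \S\S\ref{section:bimodule}--\ref{section:models} we work over a polynomial ring $P = \Bbbk [z_1, \dotsc, z_r]$. Only Proposition \ref{proposition:jacobian} uses $r > 0$. Let $R$ be a finitely generated commutative Gorenstein $P$-algebra of pure dimension $d$ which is projective as a $P$-module, and assume that $e = d - r \geq 2$. Let $U \subset \Spec R$ be the locus where $R$ is smooth over $P$. We assume that its complement has codimension $\geq 2$. Differentials and Hochschild (co)homology are taken relative to $P$. The ring $R^\e = R \otimes_P R$ is Gorenstein of pure dimension $d + e$.

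\subsection{Formal deformations and their modules}

Let $(B, \m)$ be a complete local Noetherian $\Bbbk$-algebra with residue field $\Bbbk$. For a $B$-module $X$ we write $X_0 = X / \m X$, and we call $X$ {\it topologically free} if $X \simeq X_0 \hatotimes B$. A {\it formal deformation} of $R$ is an associative $(P \otimes B)$-algebra $A$, topologically free over $B$, with $A_0 = R$. Such an algebra is Noetherian.

We write $B$ as the limit of a tower of Artinian quotients $B_n$, starting with $\Bbbk$, in which each $B_{n+1} \to B_n$ has one-dimensional kernel. Surjections of this kind are called {\it small extensions}.

\begin{lemma}
\label{lemma:nakayama}
Let $Y$ be a complex of topologically free $B$-modules such that $Y_0$ has cohomology in at most one degree. Then $\mathrm H^i (Y) \simeq \mathrm H^i (Y_0) \hatotimes B$ for all $i$.
\end{lemma}

\begin{proof}
Choose a contraction of $Y_0$ onto its cohomology. The differential of $Y$ is a perturbation of that of $Y_0 \hatotimes B$ by terms in $\m$, so the homological perturbation lemma converges. The transferred differential vanishes for degree reasons.
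\end{proof}

An $A$-module $L$ is {\it topologically projective} if it is topologically free over $B$ and $L_0$ is projective over $R$. Equivalently, $L$ is a summand of the completion of a free $A$-module. If $X$ is topologically free, then so is $\Hom_A (L, X)$, and its reduction is $\Hom_R (L_0, X_0)$. Indeed, it is a summand of a product of copies of $X$.

Let $\CM (A)$ be the category of finitely generated, topologically free $A$-modules $X$ such that $X_0$ is maximal Cohen--Macaulay. Apply Lemma \ref{lemma:nakayama} to the dual of a free resolution of $X$. It shows that $\Ext^{>0}_A (X, A) = 0$, that $X^* \in \CM (A^{\mathrm{op}})$ and that $X \simeq X^{**}$. Thus $X$ has a complete resolution by finitely generated projectives, and $\CM (A)$ is a Frobenius category. We denote its stable category by $\uCM (A)$.

If $B$ is regular, the $(\dim B)$th syzygy $N$ of a finitely generated $A$-module satisfies $\Tor^B_{>0} (N, \Bbbk) = 0$. It is then topologically free by Lemma \ref{lemma:nakayama}, and its $d$th syzygy lies in $\CM (A)$. So $A$ is Iwanaga--Gorenstein, and Buchweitz's theorem \cite[Thm.~4.4.1]{buchweitz} gives
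\begin{equation}
\label{buchweitz}
\uCM (A) \simeq \Dsg (A).
\end{equation}

\begin{remark}
\label{remark:graded}
There is a graded variant in which $P$, $R$ and $B$ are finitely generated connected graded algebras, $\m = B_{>0}$, and all modules, products and limits are graded. Completion then has no effect on modules which are bounded below. The proofs in \S\S\ref{section:bimodule}--\ref{section:models} apply to this variant, with all choices made homogeneous.
\end{remark}

\subsection{Commutative models}

Fix a resolution $G_\bullet \to R$ by finitely generated free $R^\e$-modules and an even integer $s \geq e$. Let $W \subset G_{s-1}$ be the $s$th syzygy. It is a maximal Cohen--Macaulay $R^\e$-module. Since the resolution splits on either side, $W$ is projective as a left and as a right $R$-module.

\begin{definition}
\label{definition:model}
A commutative formal deformation $C$ of $R$ is a {\it commutative model} of the formal deformation $A$ if there is an $A$--$C$-bimodule $M$, central over $P \otimes B$ and topologically free over $B$, with $M_0 \simeq W$.
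\end{definition}

Models are preserved by base change. A commutative deformation is a model of itself, since $G_\bullet$ lifts to a resolution of its diagonal bimodule.

Let $X_0$ be any Gorenstein projective $R$-module. It is an arbitrarily high syzygy over $P$, hence projective over $P$, so the $R$-modules $G_i \otimes_R X_0$ are projective. The exact sequence
\[
0 \to W \otimes_R X_0 \to G_{s-1} \otimes_R X_0 \to \dotsb \to G_0 \otimes_R X_0 \to X_0 \to 0
\]
therefore gives an isomorphism of functors
\begin{equation}
\label{shift}
W \otimes_R {-} \simeq [-s]
\end{equation}
on the stable category of all Gorenstein projective $R$-modules.

\subsection{The equivalence}

\begin{theorem}
\label{theorem:equivalence}
Let $C$ be a commutative model of $A$. Then there is a $B$-linear triangle equivalence $\uCM (C) \simeq \uCM (A)$. Moreover:
\begin{enumerate}
\item If $B = \Bbbk \llrr t$, then $\Dsg (A) \simeq \Dsg (C)$ and $\Dsg (A [t^{-1}]) \simeq \Dsg (C [t^{-1}])$.
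\item In the graded variant with $B = \Bbbk [t]$ and $\deg t = 1$, we have $\Dsg (A / (t-1)) \simeq \Dsg (C / (t-1))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal D$ be the category of all topologically free $A$-modules, modulo morphisms factoring through a topologically projective module. The functor $\uCM (A) \to \mathcal D$ is fully faithful, because a map from a topologically projective module to $Y \in \CM (A)$ lifts along any surjection $A^n \to Y$. Put $F = M \otimes_C {-}$. We show that $F$ identifies $\uCM (C)$ with the image of $\uCM (A)$ in $\mathcal D$.

{\it Full faithfulness.} Let $X, X' \in \CM (C)$ and let $T$ be a complete resolution of $X$. Then $FT$ is a complex of topologically projective modules. Its reduction $W \otimes_R T_0$ is acyclic, and hence totally acyclic since $R$ is Gorenstein. By Lemma \ref{lemma:nakayama}, the complex $FT$ is acyclic, the module $FX$ is topologically free, and $\Hom_A (FT, L)$ is acyclic for each topologically projective $L$. It follows that
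\[
\Hom_{\mathcal D} (FX, FX') = \mathrm H^0 \Hom_A (FT, FX').
\]
The map $\Hom_C (T, X') \to \Hom_A (FT, FX')$ is a quasi-isomorphism modulo $\m$ by \eqref{shift}. By Lemma \ref{lemma:nakayama}, applied to its cone, it is a quasi-isomorphism.

{\it The image lies in $\uCM (A)$.} By \eqref{shift} and Schanuel's lemma there is a topologically projective $L$ such that $Z = FX \oplus L$ has reduction $Y_0 \oplus L'_0$, with $Y_0$ finitely generated maximal Cohen--Macaulay and $L_0'$ free. Let $L'$ be the completed free module lifting $L_0'$. The projection $Z_0 \to L_0'$ lifts along each small extension, since the obstructions lie in $\Ext^1_R (Z_0, L_0') = 0$. The limit is a surjection $Z \to L'$, which splits. Its kernel $Y$ is topologically free with reduction $Y_0$. Hence $Y \in \CM (A)$ and $FX \simeq Y$ in $\mathcal D$.

{\it Essential surjectivity.} Let $Y \in \CM (A)$. By \eqref{shift} there are $X_0 \in \CM (R)$, completed free $A$-modules $L, L'$ and an isomorphism
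\[
\psi \colon Z_0 = (W \otimes_R X_0) \oplus L_0 \to Y_0 \oplus L_0'.
\]
Moreover, $W \otimes_R {-}$ induces isomorphisms $\Ext^i_R (X_0, X_0) \simeq \Ext^i_R (Z_0, Z_0)$ for $i \geq 1$. Suppose that $X_0$ and $\psi$ have been lifted over $B_n$, with flat lift $X_n$.

The obstruction to lifting $X_n$ over $B_{n+1}$ lies in $\Ext^2_R (X_0, X_0)$. It is the square of any lift of the differential of a free resolution. If it vanishes, the lifts form a torsor under $\Ext^1_R (X_0, X_0)$, which acts by changing the lifted differential. Both descriptions are preserved by $F$. Now $FX_n \oplus L_n \simeq Y_n \oplus L_n'$ has the lift $Y_{n+1} \oplus L'_{n+1}$. Hence $X_n$ lifts, and the lift can be chosen so that $\psi$ lifts. In the limit we obtain $X \in \CM (C)$ with $FX \oplus L \simeq Y \oplus L'$.

The functor $F$ is exact and $B$-linear and it preserves complete resolutions, so the equivalence is $B$-linear and triangulated.

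The first equivalence in $(i)$ now follows from \eqref{buchweitz}. Every finitely generated $A [t^{-1}]$-module comes from a finitely generated $A$-module, and $\Hom$ out of a complete resolution commutes with localization. So $\Dsg (A [t^{-1}])$ is obtained from $\uCM (A)$ by inverting $t$ on morphisms, and likewise for $C$. This proves $(i)$. The same argument proves $(ii)$, since $A / (t-1)$-modules are the same as graded $A [t^{-1}]$-modules.
\end{proof}

\section{Commutative models via differential forms}
\label{section:models}

\subsection{Singular Hochschild cohomology}

The singular Hochschild cohomology of $R$ is $\HH^i_\sg (R) = \Hom_{\Dsg (R^\e)} (R, R [i])$ \cite{wang}. Since $R \simeq W [s]$ in $\Dsg (R^\e)$, we have
\begin{equation}
\label{identification}
\HH^i_\sg (R) \simeq \Ext^i_{R^\e} (W, W) \qquad \text{for $i \geq 1$.}
\end{equation}
Gorenstein duality gives $\mathbf R \mathrm{Hom}_{R^\e} (R, R^\e) \simeq \omega^{-1} [-e]$, where $\omega$ is the canonical module of $R$. Buchweitz's exact sequence relating Ext and Tate cohomology \cite[\S\S6.2--6.3]{buchweitz} thus reads
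\begin{equation}
\label{les}
\dotsb \to \omega^{-1} \otimes_R \HH_{e-i} (R) \xrightarrow{\,c^i\,} \HH^i (R) \xrightarrow{\can} \HH^i_\sg (R) \to \omega^{-1} \otimes_R \HH_{e-i-1} (R) \xrightarrow{c^{i+1}} \dotsb
\end{equation}
The modules $\HH^i_\sg (R)$ vanish on $U$, so $c^i$ is an isomorphism on $U$.

Let $\mathfrak X^i = \Hom_R (\Omega^i_R, R)$ and let $\alt \colon \HH^i (R) \to \mathfrak X^i$ be the antisymmetrization of cochains. It is surjective, and it is an isomorphism on $U$ by the Hochschild--Kostant--Rosenberg theorem. For $i = 2$ its kernel is the space $\Har^2 (R)$ of symmetric classes. Since the complement of $U$ has codimension $\geq 2$, we have $\mathfrak X^i = \Gamma (U, \mathfrak X^i)$. Up to a twist by $\omega^{-1}$, the composite $\alt \circ \, c^i$ is therefore the restriction map
\begin{equation}
\label{restriction}
\mathrm{res}_{e-i} \colon \HH_{e-i} (R) \to \Gamma (U, \Omega^{e-i}).
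\end{equation}
In particular, one of these maps is injective or surjective exactly when the other is.

\subsection{The obstruction calculus}

As $W$ is projective over $P$, the groups $\Ext_{R^\e}^\bullet (W, W)$ are computed by the Hochschild complex $\mathrm C^\bullet (R^\e, \End_P W)$. For $\gamma \in \mathrm C^i (R, R)$ define cochains on $R^\e$ by
\begin{align*}
\gamma^\flat (a_1 \otimes b_1, \dotsc, a_i \otimes b_i) &= \gamma (a_1, \dotsc, a_i) \otimes b_1 \dotsm b_i, \\
\gamma^\sharp (a_1 \otimes b_1, \dotsc, a_i \otimes b_i) &= a_1 \dotsm a_i \otimes \gamma (b_1, \dotsc, b_i).
\end{align*}
Composing with the action on $W$ gives two morphisms of DG algebras
\[
\chi^\flat, \chi^\sharp \colon \mathrm C^\bullet (R, R) \to \mathrm C^\bullet (R^\e, \End_P W).
\]
Let $\tau$ be the involution of $\HH^i (R) = \Ext^i_{R^\e} (R, R)$ induced by the flip of $R^\e$. Up to a sign depending on $i$, it reverses the arguments of a cochain.

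\begin{lemma}
\label{lemma:characteristic}
Under \eqref{identification} we have $\chi^\flat = \pm \can$ and $\chi^\sharp = \pm \can \circ \, \tau$ in degrees $i \geq 1$. Both maps have kernel $\im c^i$, and they agree up to sign on $\HH^1 (R)$ and on $\Har^2 (R)$.
\end{lemma}

\begin{proof}
A Hochschild class of $R^\e$ acts on the derived category of $R^\e$ by a natural transformation $\mathrm{id} \to [i]$. By naturality for $R \to W [s]$, its components at $W$ and at $R$ correspond in $\Dsg (R^\e)$. The class $\gamma^\flat$ acts as $\gamma \otimes_R^{\mathbf L} \mathrm{id}$, so its component at $R$ is $\pm \gamma$. Flipping the factors gives the formula for $\chi^\sharp$. The flip also acts on $\Dsg (R^\e)$, so $\tau$ preserves $\ker \can = \im c^i$. Finally, $\tau$ acts by a sign on derivations and on symmetric $2$-cochains.
\end{proof}

Let $B' \to B$ be a small extension with kernel $\Bbbk \varepsilon$, and let $C$ be a commutative model of $A$ over $B$, with bimodule $M$. Since $R$ and $W$ are projective over $P$, we may identify $A$ and $C$ with $R \otimes B$, and $M$ with $W \otimes B$, as $(P \otimes B)$-modules.

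Lift the two products to bilinear products on $R \otimes B'$, keeping the second one commutative. Their associators are $\varepsilon o_A$ and $\varepsilon o_C$, where $o_A$ and $o_C$ are the usual obstruction $3$-cocycles. Lift the action on $M$ to a linear map $\rho$ from the tensor product of these two algebras to $\End (W \otimes B')$, and write
\begin{equation}
\label{defect}
\rho (x) \rho (y) - \rho (xy) = \varepsilon \delta (x, y).
\end{equation}
Expanding the Hochschild differential gives $\varepsilon \, \mathrm d \delta (x, y, z) = \rho ((xy) z - x (yz))$, that is,
\begin{equation}
\label{ddelta}
\mathrm d \delta = \chi^\flat (o_A) + \chi^\sharp (o_C).
\end{equation}
When both lifted products are associative, \eqref{defect} also gives the following.
\begin{enumerate}[label=(O\arabic*)]
\item \label{O1} $M$ lifts if and only if $[\delta] = 0$ in $\Ext^2_{R^\e} (W, W)$. Adding cocycles $\varepsilon \kappa$ and $\varepsilon \gamma$ to the two products changes $[\delta]$ by $- \chi^\flat (\kappa) - \chi^\sharp (\gamma)$.
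\item \label{O2} The lifts of $M$, if there are any, form a torsor under $\Ext^1_{R^\e} (W, W)$. Twisting the right action by an automorphism $1 + \varepsilon D$ changes a lift by $\chi^\sharp (D)$.
\end{enumerate}

\subsection{Existence and uniqueness}

\begin{theorem}
\label{theorem:general}
Consider the restriction maps \eqref{restriction}.
\begin{enumerate}
\item Every first-order deformation of $R$ has a commutative model if and only if $\mathrm{res}_{e-2}$ is surjective.
\item If $\mathrm{res}_{e-2}$ is surjective and $\mathrm{res}_{e-3}$ is injective, then every formal deformation of $R$ has a commutative model.
\item If $\mathrm{res}_{e-2}$ is bijective, then commutative models are unique up to isomorphism, and the model of a first-order deformation is its symmetric part.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)$ By \ref{O1} and Lemma \ref{lemma:characteristic}, the deformation with class $\kappa$ has a model if and only if $\kappa \in \Har^2 (R) + \im c^2$. This means that $\alt \kappa$ lies in the image of $\alt \circ \, c^2$.

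$(ii)$ The map $\alt \circ \, c^3$ is injective, so $\can \colon \HH^2 (R) \to \HH^2_\sg (R)$ is surjective by \eqref{les}. We also have $\HH^2 (R) = \Har^2 (R) + \im c^2$. Hence
\begin{equation}
\label{surjective}
\chi^\sharp \colon \Har^2 (R) \to \Ext^2_{R^\e} (W, W) \quad \text{is surjective.}
\end{equation}
It suffices to lift a pair $(C, M)$ along a small extension, given an associative lift of $A$. Then $o_A = 0$, so $[o_C] \in \im c^3$ by \eqref{ddelta} and Lemma \ref{lemma:characteristic}. The associator of a commutative product has zero antisymmetrization. As $\alt$ is injective on $\im c^3$, it follows that $[o_C] = 0$.

Thus the lifted product of $C$ becomes associative after adding some $\varepsilon \beta$. By passing to the opposite algebra, it also becomes associative after adding $\varepsilon \beta^{\mathrm{op}}$. Associativity is an affine condition on $\beta$, so adding $\frac12 \varepsilon (\beta + \beta^{\mathrm{op}})$ gives a commutative and associative lift. By \eqref{surjective} and \ref{O1} we can change this lift by a symmetric cocycle so that $M$ lifts.

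$(iii)$ Here $\alt \circ \, c^2$ is bijective, so $\HH^2 (R) = \Har^2 (R) \oplus \im c^2$ and $\chi^\sharp$ is injective on $\Har^2 (R)$. Also $c^2$ is injective, so $\chi^\sharp$ is surjective in degree $1$ by \eqref{les}.

Take two pairs $(C, M)$ and $(\widetilde C, \widetilde M)$ for the same $A$, and suppose that they have been identified over $B_n$. Over $B_{n+1}$ the two products differ by a symmetric cocycle $\gamma$. The bimodule lifts for both, so $\chi^\sharp (\gamma) = 0$ by \ref{O1} and $\gamma$ is a coboundary. Hence the isomorphism of algebras lifts. By \ref{O2} we can change it by some $1 + \varepsilon D$ so that the isomorphism of bimodules lifts too. In the limit, $C \simeq \widetilde C$.

Finally, $\im c^2$ is a $\tau$-stable complement of the symmetric classes, so it is the space of antisymmetric classes. A commutative deformation is its own model, and by \ref{O1} it remains a model after an antisymmetric class is added to $A$.
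\end{proof}

\subsection{Complete intersections}

\begin{theorem}
\label{theorem:lci}
Let $P = \Bbbk$ and let $\Spec R$ be a local complete intersection of dimension $d \geq 2$ with isolated singularities. Then every formal deformation of $R$ has a commutative model, unique up to isomorphism and given to first order by the symmetric part. Moreover, $\can \colon \Har^2 (R) \to \HH^2_\sg (R)$ is bijective.
\end{theorem}

\begin{proof}
Let $\mathbb L$ be the cotangent complex, so that $\HH_n (R) \simeq \bigoplus_p \mathrm H_{n-p} (\Lambda^p \mathbb L)$ \cite[\S3.5]{loday}. Since $\mathbb L$ is a two-term complex of projectives, $\Lambda^p \mathbb L$ is a complex of projectives of length $p$. Its higher homology is supported at the singular points, where $R$ has depth $d$. By the acyclicity lemma it resolves $\Omega^p_R$ for $p \leq d$.

So for $n \leq d$ we have $\HH_n (R) = \Omega^n_R$, and this module has depth $\geq d - n$ at the singular points. Hence $\mathrm{res}_{d-2}$ and $\mathrm{res}_{d-3}$ are bijective. The assertions now follow from Theorem \ref{theorem:general} and its proof.
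\end{proof}

Together with Theorem \ref{theorem:equivalence} this proves Theorem \ref{theorem:introduction1}.

\subsubsection{Actual deformations}

Let $R = \Bbbk [x] / (f_1, \dotsc, f_c)$ be an isolated complete intersection of dimension $\geq 2$, homogeneous for positive weights. Let $V = \Spec B$ be an affine cone and let $A$ be a graded deformation of $R$ over $B$, as in Remark \ref{remark:graded}. Its fibres $A_v$ are filtered algebras with associated graded algebra $R$. Every such filtered algebra occurs in this way, by the Rees construction.

\begin{corollary}
\label{corollary:actual}
There are homogeneous polynomials $F_1, \dotsc, F_c \in B [x]$ lifting $f_1, \dotsc, f_c$ such that, for every closed point $v \in V$,
\[
\Dsg (A_v) \simeq \Dsg (C_v), \qquad \text{where } C_v = \Bbbk [x] / (F_1 (v, x), \dotsc, F_c (v, x)).
\]
In particular, $A_v$ has finite global dimension if and only if $\Spec C_v$ is smooth.
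\end{corollary}

\begin{proof}
By Theorem \ref{theorem:lci} there is a graded commutative model $C$. By flatness it has the form $B [x] / (F_1, \dotsc, F_c)$. Change the base along the map $B \to \Bbbk [t]$ given by $b \mapsto b (v) t^{\deg b}$, and apply Theorem \ref{theorem:equivalence}~$(ii)$. For the last claim, note that $A_v$ is Iwanaga--Gorenstein.
\end{proof}

Barmeier and Wang ask for which points $v$ of their variety $V_\prec$ of actual deformations the singularity category is unchanged \cite[\S5.2]{barmeierwang}. For complete intersections, and on the part of $V_\prec$ where the relations are deformed by terms of lower degree, Corollary \ref{corollary:actual} reduces this to the same question for a commutative family.

\subsection{Threefolds and Jacobian brackets}

\begin{theorem}
\label{theorem:threefolds}
Let $P = \Bbbk$ and let $\Spec R$ be a normal Gorenstein threefold. The following are equivalent:
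\begin{enumerate}
\item every first-order deformation of $R$ has a commutative model
\item every formal deformation of $R$ has a commutative model
\item the map $\Omega^1_R \to (\Omega^1_R)^{**}$ is surjective.
\end{enumerate}
These conditions hold if the singularities are isolated and of embedding codimension $\leq 3$.
\end{theorem}

\begin{proof}
We have $\HH_1 (R) = \Omega^1_R$ and $\Gamma (U, \Omega^1) = (\Omega^1_R)^{**}$, while $\mathrm{res}_0$ is the identity of $R$. So the equivalence follows from Theorem \ref{theorem:general}.

For the last claim, write a local ring of $R$ as $S / I$ with $S$ regular and $I$ of height $3$. By a theorem of Herzog \cite{herzog}, the conormal module $I / I^2$ of such a Gorenstein ideal is maximal Cohen--Macaulay. The conormal sequence is then exact on the left, and it shows that $\Omega^1_R$ has depth $\geq 2$ at the singular points.
\end{proof}

Now let $e = 2$, so that $z_1, \dotsc, z_{d-2} \in R$. The elements of $\mathfrak X^2$ are the {\it Jacobian brackets}
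\[
\{ a, b \} = \vartheta (\mathrm da \wedge \mathrm db \wedge \mathrm dz_1 \wedge \dotsb \wedge \mathrm dz_{d-2}), \qquad \vartheta \in \omega^{-1}.
\]
Our standing assumptions hold, for example, if $R$ is graded and the $z_i$ form a homogeneous regular sequence whose non-smooth locus has codimension $\geq 2$. The singularities of $R$ need not be isolated.

\begin{proposition}
\label{proposition:jacobian}
Let $e = 2$. Then every formal deformation of the $P$-algebra $R$ has a unique commutative model. Moreover, every $\pi \in \mathfrak X^2$ is the bracket of a deformation over $\Bbbk \llrr t$ whose model is $R \llrr t$.
\end{proposition}

\begin{proof}
Since $\mathrm{res}_0$ is bijective and $\HH_{-1} (R) = 0$, the first claim is Theorem \ref{theorem:general}.

For the second, choose $\kappa \in \im c^2$ with $\alt \kappa = \pi$. The corresponding first-order deformation has trivial model by \ref{O1}. We extend it and its bimodule order by order, keeping $C$ trivial. By \eqref{les} the map $\chi^\flat$ is injective in degree $3$ and surjective in degree $2$. Injectivity and \eqref{ddelta} give $[o_A] = 0$, so the product lifts. Surjectivity and \ref{O1} allow us to choose the lift so that the bimodule lifts.
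\end{proof}

\section{Quantizations of complete intersections}
\label{section:quantization}

In this section $P = \Bbbk = \mathbb C$, and $R = \mathbb C [x_1, \dotsc, x_{d+c}] / (f_1, \dotsc, f_c)$ has dimension $d \geq 2$ and isolated singularities. We fix a Poisson bracket on $R$. Formality puts an extra grading on the Hochschild cohomology of its quantization. We show that this grading forces the obstructions in \ref{O1} to vanish.

\subsection{Quantization via the Koszul complex}
\label{subsection:koszul}

Let $K = \mathbb C [x, \xi_1, \dotsc, \xi_c]$ with $\deg \xi_j = -1$. Let $\Pol = K [\theta, u]$ be its algebra of polyvector fields, where $\theta_i = \partial / \partial x_i$ has degree $1$ and $u_j = \partial / \partial \xi_j$ has degree $2$. The {\it weight} of a polyvector field is its polynomial degree in $\theta$ and $u$. The Schouten bracket lowers both degree and weight by $1$.

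The Koszul differential is $Q = \sum_j f_j u_j$. The weight $p$ part of $\mathrm H^i (\Pol, [Q, {-}])$ is $\Ext_R^{i-p} (\Lambda^p \mathbb L, R)$. In degree $2$ this is a torsion $R$-module for $p = 1$, the torsion-free module $\mathfrak X^2$ for $p = 2$, and zero otherwise.

By Fresse \cite{fresse}, the Poisson bracket lifts to a homotopy Poisson structure on $K$. This means that there are $\Pi_p \in \Pol$ of degree $2$ and weight $p$, for $p \geq 2$, such that $\Pi_2$ induces the bracket and
\[
[Q + \Pi, Q + \Pi] = 0, \qquad \text{where } \Pi = \sum_{p \geq 2} t^{p-1} \Pi_p.
\]
We give $t$ weight $-1$. Then $[Q + \Pi, {-}]$ preserves weights, and $\partial_t \Pi$ is a cocycle of weight $2$.

We use the following form of Kontsevich's theorem \cite[\S6 and \S8.2]{kontsevich}. The formality morphism $\mathcal U$ sends a Maurer--Cartan element $\alpha$ to the A$_\infty$ structure $m$ obtained by adding $\sum_n \frac1{n!} \mathcal U_n (\alpha, \dotsc, \alpha)$ to the commutative product. Its tangent map
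\[
\Psi (y) = \sum_{n \geq 0} \tfrac1{n!} \, \mathcal U_{n+1} (y, \alpha, \dotsc, \alpha)
\]
is a chain map to the Hochschild complex of $m$, and it is multiplicative on cohomology. Multiplicativity is proved in detail in \cite{manchontorossian}, and in \cite[\S4]{calaquerossi} for arbitrary Maurer--Cartan elements. Graded affine spaces are treated in \cite{cattaneofelder,alm}.

We take $\alpha = Q + \Pi$. Each insertion of $Q$ lowers the arity of the resulting cochain by one. So all the sums, including the homotopy for the cup product, are finite modulo any power of $t$. There is no curvature term, since $K^2 = 0$. We obtain an A$_\infty$ deformation $(K \llrr t, m)$ of the Koszul complex.

By Lemma \ref{lemma:nakayama} its cohomology is a formal deformation $A$ of $R$, placed in degree $0$. The first-order term of $m_2$ is the Hochschild--Kostant--Rosenberg image of $\Pi_2$, so $A$ quantizes the given bracket. We call $A$ {\it Kontsevich's quantization}. Write $A_n = A / t^n A$ and take its Hochschild cohomology over $\mathbb C [t] / (t^n)$. Let $\kappa \in \HH^2 (A_n)$ be the Kodaira--Spencer class, represented by the $t$-derivative of the product of $A$.

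\begin{lemma}
\label{lemma:weights}
The algebras $\HH^\bullet (A_n)$ carry weight gradings with the following properties.
\begin{enumerate}
\item Reduction $\HH^\bullet (A_n) \to \HH^\bullet (R)$ preserves weights. The map $\iota \colon \HH^\bullet (R) \to \HH^\bullet (A_n)$ given by multiplying cochains by $t^{n-1}$ lowers weights by $n - 1$.
\item The class $\kappa$ has weight $2$, and $\Har^2 (R)$ has weight $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo $t$, the map $\Psi$ sends an element of weight $p$ to its Hochschild--Kostant--Rosenberg image plus cochains of arity $< p$. Such cochains have Hodge components of weight $< p$ only. The induced map on cohomology is thus triangular, with the Hochschild--Kostant--Rosenberg isomorphisms of $(K, Q)$ on the diagonal. Hence $\Psi$ is a quasi-isomorphism modulo $t$, and so modulo $t^n$.

Put $K_n = K [t] / (t^n)$. The projection $K \llrr t \to A$ is a strict A$_\infty$ quasi-isomorphism, so we have multiplicative quasi-isomorphisms
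\[
\mathrm C^\bullet (K_n, K_n) \to \mathrm C^\bullet (K_n, A_n) \leftarrow \mathrm C^\bullet (A_n, A_n).
\]
They match $[\partial_t m]$ with $\kappa$, a homotopy being the $t$-derivative of the projection. We obtain an algebra isomorphism
\[
\mathrm H^\bullet \bigl( \Pol [t] / (t^n), [Q + \Pi, {-}] \bigr) \simeq \HH^\bullet (A_n)
\]
and transport the weight grading along it. All maps used are $t$-linear, which gives $(i)$. The identity $\Psi (\partial_t \Pi) = \partial_t m$ shows that $\kappa$ has weight $2$. Finally, $\Har^2 (R)$ is the torsion submodule of $\HH^2 (R)$ over $\HH^0 (R)$, so it is the part of weight $1$.
\end{proof}

\subsection{Vanishing of the obstructions}

The $R^\e$-module $W$ is locally free away from finitely many closed points, and $R^\e$ has dimension $2d$ and trivial canonical module. Auslander duality (\cite{auslander}, \cite[\S7.7]{buchweitz}) then says that the product
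\begin{equation}
\label{duality}
\HH^2_\sg (R) \times \HH^{2d-3}_\sg (R) \to \HH^{2d-1}_\sg (R),
\end{equation}
followed by a suitable linear form, is a perfect pairing.

\begin{theorem}
\label{theorem:quantization}
Every Poisson bracket on $R$ has a deformation quantization with commutative model $R \llrr t$. If $d \geq 3$, Kontsevich's quantization has this property.
\end{theorem}

\begin{proof}
For $d = 2$ this is Proposition \ref{proposition:jacobian}. Let $d \geq 3$ and let $A$ be as in \S\ref{subsection:koszul}. Suppose that $W$ has been lifted to a module $M_n$ over $\Lambda_n = A_n \otimes_{\mathbb C} R$, free over $\mathbb C [t] / (t^n)$, for some $n \geq 1$. We must show that the obstruction $[\delta] \in \Ext^2_{R^\e} (W, W)$ to the next lift vanishes.

Put $E^i = \Ext^i_{\Lambda_n} (M_n, M_n)$. The formulas defining $\chi^\flat$ and $\chi^\sharp$ give algebra maps
\[
\chi^\flat \colon \HH^\bullet (A_n) \to E^\bullet \qquad \text{and} \qquad \chi^\sharp \colon \HH^\bullet (R) [t] / (t^n) \to E^\bullet.
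\]
They come from maps of complexes of free $\mathbb C [t] / (t^n)$-modules. Modulo $t$ their cones have no cohomology in degrees $\geq d$, by \eqref{les} and Lemma \ref{lemma:characteristic}. The same then holds modulo $t^n$. So both maps are surjective in degree $d$ and bijective in higher degrees. From $\chi^\sharp$ we deduce two facts:
\begin{enumerate}[label=(\alph*)]
\item the reduction $E^i \to \Ext^i_{R^\e} (W, W)$ is surjective for $i \geq d$
\item the map $\iota \colon \Ext^i_{R^\e} (W, W) \to E^i$ given by $t^{n-1}$ is injective for $i > d$.
\end{enumerate}

Equation \eqref{defect} now reads $\rho (x) \rho (y) - \rho (xy) = t^n \delta (x, y)$ modulo $t^{n+1}$. Differentiating with respect to $t$ gives $\mathrm d (\partial_t \rho) - \chi^\flat (\kappa) = n t^{n-1} \delta$ modulo $t^n$. Hence
\begin{equation}
\label{derivative}
\chi^\flat (\kappa) = - n \, \iota [\delta] \qquad \text{in $E^2$.}
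\end{equation}

By Theorem \ref{theorem:lci} we have $[\delta] = \chi^\flat (\gamma)$ for some $\gamma \in \Har^2 (R)$. Let $y \in \HH^{2d-3} (A_n)$ be homogeneous of weight $w$, with reduction $y_0$. Multiply \eqref{derivative} by $\chi^\flat (y)$. Since $\chi^\flat$ is injective in degree $2d - 1$, we get
\[
\kappa \, y = - n \, \iota (\gamma \, y_0) \qquad \text{in $\HH^{2d-1} (A_n)$.}
\]
By Lemma \ref{lemma:weights} the left-hand side has weight $w + 2$ and the right-hand side has weight $w + 2 - n$. So both sides vanish. Applying $\chi^\flat$ and (b) gives $[\delta] \, \chi^\flat (y_0) = 0$.

As $2d - 3 \geq d$, the classes $\chi^\flat (y_0)$ span $\Ext^{2d-3}_{R^\e} (W, W)$, by (a) and the surjectivity of $\chi^\flat$. Now \eqref{duality} gives $[\delta] = 0$. Thus $M_n$ lifts for every $n$, and the limit is the required bimodule.
\end{proof}

Together with Theorem \ref{theorem:equivalence} this proves Theorem \ref{theorem:introduction2}.

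\section{Deformations which change the singularity category}
\label{section:counterexamples}

Let $R$ be a graded Gorenstein domain of dimension $d = n + 1 \geq 2$, generated in degree $1$, such that $X = \Proj R$ is smooth. Write $\omega \simeq R (a)$, and assume that $R$ has embedding codimension $\geq 2$. An Artinian reduction of $R$ has socle degree $a + d$, and this is at least $2$ by the last assumption. Hence
\begin{equation}
\label{socle}
n + a \geq 1.
\end{equation}
Let $\mathcal S$ be the graded singularity category of $R$. It is a Hom-finite Krull--Schmidt category with Serre functor $\mathbb S = (a) [d-1]$ \cite[\S3]{iyamatakahashi}.

\subsection{Point modules}

For a closed point $x \in X$ let $N_x = R / \mathfrak p_x \simeq \Bbbk [z]$. We recover $x$ by cutting a complete resolution along internal degrees, a device familiar from \cite{orlovgraded}.

\begin{lemma}
\label{lemma:points}
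The object $N_x \in \mathcal S$ is indecomposable, and it determines $x$. Its Betti numbers are unbounded.
\end{lemma}

\begin{proof}
Let $F_\bullet$ be the minimal free resolution of $N_x$. The module $F_h$ is generated in degrees $\geq h$. We have $\mathbf R \mathrm{Hom}_R (N_x, R) \simeq N_x (-1-a) [-n]$. So the complex
\[
H_h = \Hom_R (F_{n-h} (-1-a), R), \qquad h \leq n,
\]
is also quasi-isomorphic to $N_x$. By \eqref{socle}, $H_h$ is generated in degrees $\leq h - 2$.

Let $T$ be the shifted cone of a quasi-isomorphism $F \to H$, so that $T_h = F_h \oplus H_{h+1}$. For degree reasons the map $F_h \to H_h$ has no unit entries. Hence $T$ is the minimal complete resolution of $N_x$. The elements of $T_h$ of degree $< h$ generate exactly $H_{h+1}$. So $T$ determines its quotient $F$, and therefore $N_x$ and $x$.

A direct sum decomposition of $T$ induces one of $F$. As $N_x$ is an indecomposable module, one summand of $T$ lies in the shifted copy of $H$ and so vanishes for $h \geq n$. A minimal complete resolution with this property is zero. Thus $N_x$ is indecomposable in $\mathcal S$.

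Finally, there is an exact sequence $0 \to N_x (-1) \to N_x \to \Bbbk \to 0$, and the Betti numbers of $\Bbbk$ are bounded only in embedding codimension $\leq 1$ \cite[\S8.1]{avramov}.
\end{proof}

\subsection{Twists}

Let $\sigma$ be a graded automorphism of $R$. The {\it Zhang twist} $R^\sigma$ is the vector space $R$ with the product $b \star b' = b \, \sigma^{\deg b} (b')$. By \cite{zhang} it is Noetherian, and its graded module category is equivalent to that of $R$. The equivalence preserves free modules, and it turns the degree shift of $R^\sigma$ into $\Theta = (1) \circ \sigma^*$, where $\sigma^*$ twists a module by $\sigma^{\pm 1}$. So each $N \in \mathcal S$ defines an object of $\Dsg (R^\sigma)$, and
\begin{equation}
\label{orbit}
\Hom_{\Dsg (R^\sigma)} (N, N') = \bigoplus_{i \in \mathbb Z} \Hom_{\mathcal S} (N, \Theta^i N').
\end{equation}
It is known that twisting changes the Nakayama automorphism \cite{rrz}. The next theorem shows that the singularity category detects the change.

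\begin{theorem}
\label{theorem:twist}
If $\sigma^a$ acts nontrivially on $X$, then $\Dsg (R^\sigma)$ is not $m$-Calabi--Yau for any $m \in \mathbb Z$.
\end{theorem}

\begin{proof}
Suppose that $\Dsg (R^\sigma)$ is Hom-finite with Serre functor $[m]$, and let $N = N_x$. Extend the trace on $\Hom_{\mathcal S} (N, \mathbb S N)$ by zero on the other summands of \eqref{orbit}. For each $N' \in \mathcal S$, composition followed by this trace is a pairing
\[
\Hom_{\Dsg (R^\sigma)} (N', \mathbb S N) \times \Hom_{\Dsg (R^\sigma)} (N, N') \to \Bbbk.
\]
It is perfect, by Serre duality in $\mathcal S$ on each pair of summands. So $\mathbb S N$ and $N [m]$ represent the same functor on the full subcategory of objects coming from $\mathcal S$. They are therefore isomorphic in $\Dsg (R^\sigma)$.

Decompose an isomorphism and its inverse according to \eqref{orbit}. The ring $\End_{\mathcal S} (N)$ is local by Lemma \ref{lemma:points}, so one of the components is a split monomorphism. Its target is indecomposable, so for some $i$ we have
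\[
N_x [m] \simeq \Theta^i \, \mathbb S N_x = (\sigma^*)^i N_x \, (a + i) [d-1] \qquad \text{in $\mathcal S$.}
\]
The functor $\sigma^*$ does not change the graded Betti numbers of a minimal complete resolution. If $m \neq d - 1$, the Betti numbers of $N_x$ would be periodic, which contradicts Lemma \ref{lemma:points}. So $m = d - 1$, and comparing degrees of generators gives $i = -a$. By Lemma \ref{lemma:points}, $\sigma^a$ fixes $x$. Since $x$ was arbitrary, this is a contradiction.
\end{proof}

By Auslander duality \cite{auslander}, the singularity category of an equidimensional commutative Gorenstein algebra with isolated singularities is Calabi--Yau. So none of these categories is $\Bbbk$-linearly equivalent to $\Dsg (R^\sigma)$.

\begin{example}
\label{example:veronese}
{\it The $\frac1d (1, \dotsc, 1)$ singularity.} Let $d \geq 3$ and let $R$ be the $d$th Veronese subring of $\Bbbk [x_1, \dotsc, x_d]$, so that $a = -1$. Let $\sigma_q$ multiply $x_1$ by $q \in \Bbbk^\times$ and fix the other variables. The algebras $A_q = R^{\sigma_q}$ form an algebraic family with a common basis, and $A_1 = R$. The singularity is rigid \cite{schlessinger}, so it has no commutative deformations and the family is purely noncommutative in any sense of the term. Theorem \ref{theorem:twist} applies for all $q \neq 1$. This proves Theorem \ref{theorem:introduction4}.
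\end{example}

\begin{example}
{\it Embedding codimension $4$.} Let $R$ be the anticanonical ring of the del Pezzo surface $X \subset \mathbb P^6$ of degree $6$. Then $a = -1$, and Theorem \ref{theorem:twist} applies to every nontrivial element of the torus acting on $X$. Condition $(iii)$ of Theorem \ref{theorem:threefolds} fails accordingly. The bivector fields of degree $0$ form a space of dimension $h^0 (\mathcal T_X) + h^0 (\omega_X^{-1}) = 9$, while the Kähler $1$-forms of degree $1$ form a space of dimension $7$. So the bound on the embedding codimension in that theorem is sharp.
\end{example}

\begin{remark}
Corollary \ref{corollary:actual} also needs its hypothesis, as a classical example shows. For even $d \geq 4$, the invariants of $\pm 1$ in the Weyl algebra on $d$ generators form a filtered deformation of the rigid singularity $\mathbb A^d / {\pm 1}$. This algebra is Morita equivalent to the skew group algebra of the Weyl algebra, so its singularity category is zero.
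\end{remark}

\begin{thebibliography}{99}

\bibitem{alm} J.~Alm, {\it Two-colored noncommutative Gerstenhaber formality and infinity Duflo isomorphism}, arXiv:1104.2194.

\bibitem{auslander} M.~Auslander, {\it Functors and morphisms determined by objects}, in: Representation theory of algebras (Philadelphia, 1976), Dekker, 1978, 1--244.

\bibitem{avramov} L.~Avramov, {\it Infinite free resolutions}, in: Six lectures on commutative algebra, Progr.\ Math.\ 166, Birkhäuser, 1998.

\bibitem{barmeierwang} S.~Barmeier, Z.~Wang, {\it Deformations of categories of coherent sheaves via quivers with relations}, arXiv:2107.07490.

\bibitem{blehervelez} F.~Bleher, J.~Vélez-Marulanda, {\it Deformations of complexes for finite dimensional algebras}, arXiv:1511.08081.

\bibitem{booth} M.~Booth, {\it Lectures on singularity categories}, arXiv:2604.20875.

\bibitem{briggsrubio} B.~Briggs, L.~Rubio y Degrassi, {\it Stable invariance of the restricted Lie algebra structure of Hochschild cohomology}, arXiv:2006.13871.

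\bibitem{buchweitz} R.-O.~Buchweitz, {\it Maximal Cohen--Macaulay modules and Tate cohomology}, Math.\ Surveys Monogr.\ 262, Amer.\ Math.\ Soc., 2021.

\bibitem{calaquerossi} D.~Calaque, C.~Rossi, {\it Compatibility with cap-products in Tsygan's formality and homological Duflo isomorphism}, Lett.\ Math.\ Phys.\ 95 (2011), arXiv:0805.3444.

\bibitem{cattaneofelder} A.~Cattaneo, G.~Felder, {\it Relative formality theorem and quantisation of coisotropic submanifolds}, Adv.\ Math.\ 208 (2007).

\bibitem{crawford} S.~Crawford, {\it Singularities of noncommutative surfaces}, PhD thesis, University of Edinburgh, 2018.

\bibitem{cbh} W.~Crawley-Boevey, M.~Holland, {\it Noncommutative deformations of Kleinian singularities}, Duke Math.\ J.\ 92 (1998).

\bibitem{etingofginzburg} P.~Etingof, V.~Ginzburg, {\it Noncommutative del Pezzo surfaces and Calabi--Yau algebras}, J.\ Eur.\ Math.\ Soc.\ 12 (2010).

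\bibitem{fresse} B.~Fresse, {\it Structures de Poisson sur une intersection complète à singularités isolées}, C.\ R.\ Math.\ Acad.\ Sci.\ Paris 335 (2002), arXiv:math/0202038.

\bibitem{herzog} J.~Herzog, {\it Ein Cohen--Macaulay-Kriterium mit Anwendungen auf den Konormalenmodul und den Differentialmodul}, Math.\ Z.\ 163 (1978).

\bibitem{hinichlemberg} V.~Hinich, D.~Lemberg, {\it Noncommutative unfolding of hypersurface singularity}, arXiv:1207.6333.

\bibitem{iyamatakahashi} O.~Iyama, R.~Takahashi, {\it Tilting and cluster tilting for quotient singularities}, Math.\ Ann.\ 356 (2013).

\bibitem{kellerhigher} B.~Keller, {\it Derived invariance of higher structures on the Hochschild complex}, preprint, 2003.

\bibitem{keller} B.~Keller, {\it Singular Hochschild cohomology via the singularity category}, arXiv:1809.05121.

\bibitem{kontsevich} M.~Kontsevich, {\it Deformation quantization of Poisson manifolds}, Lett.\ Math.\ Phys.\ 66 (2003).

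\bibitem{loday} J.-L.~Loday, {\it Cyclic homology}, 2nd ed., Springer, 1998.

\bibitem{manchontorossian} D.~Manchon, C.~Torossian, {\it Cohomologie tangente et cup-produit pour la quantification de Kontsevich}, arXiv:math/0106205.

\bibitem{orlov} D.~Orlov, {\it Triangulated categories of singularities and D-branes in Landau--Ginzburg models}, Proc.\ Steklov Inst.\ Math.\ 246 (2004).

\bibitem{orlovgraded} D.~Orlov, {\it Derived categories of coherent sheaves and triangulated categories of singularities}, in: Algebra, arithmetic, and geometry II, Progr.\ Math.\ 270, Birkhäuser, 2009.

\bibitem{pridham} J.~P.~Pridham, {\it Quantisation of derived Poisson structures}, arXiv:1708.00496.

\bibitem{rrz} M.~Reyes, D.~Rogalski, J.~Zhang, {\it Skew Calabi--Yau algebras and homological identities}, Adv.\ Math.\ 264 (2014).

\bibitem{schlessinger} M.~Schlessinger, {\it Rigidity of quotient singularities}, Invent.\ Math.\ 14 (1971).

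\bibitem{wanglevel} Z.~Wang, {\it Singular equivalence of Morita type with level}, J.\ Algebra 439 (2015).

\bibitem{wang} Z.~Wang, {\it Gerstenhaber algebra and Deligne's conjecture on the Tate--Hochschild cohomology}, Trans.\ Amer.\ Math.\ Soc.\ 374 (2021).

\bibitem{zhang} J.~Zhang, {\it Twisted graded algebras and equivalences of graded categories}, Proc.\ London Math.\ Soc.\ 72 (1996).

\end{thebibliography}

\end{document}
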